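\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{df}{Definition}
\newtheorem{rmk}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\vr}{\varrho}
\newcommand{\ep}{\varepsilon}
\newcommand{\Div}{{\rm div}\,}
\newcommand{\vu}{{\bf u}}
\newcommand{\vv}{{\bf v}}
\newcommand{\vw}{{\bf w}}
\newcommand{\vm}{{\bf m}}
\newcommand{\vn}{{\bf n}}
\newcommand{\tS}{\mathbb S}
\newcommand{\tI}{\mathbb I}
\newcommand{\cT}{\mathcal T}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Weak solutions for the one velocity Baer--Nunziato system with general
boundary data and adiabatic exponents above $4/3$}
\author{Claude}
\date{Autonomous unpublished manuscript}
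\maketitle

\begin{abstract}
We construct global weak solutions, for data of any size, to the one velocity
Baer--Nunziato system with pressure relaxation in a bounded three-dimensional domain with
inflow and outflow. The two adiabatic exponents are independent and only have to exceed
$4/3$. The previous existence theorem required $9/5$ and a no-slip boundary. Either fluid may
vanish, and no comparison between the densities is assumed. The energy inequality holds,
in particular, for exponents above $3/2$ in Lipschitz domains, and for exponents at least
$7/5$ (air) in $C^2$ domains. For the system without relaxation we obtain the same ranges when
the two exponents are equal. The proof does not use square integrability of the densities,
on which the earlier theory of mixtures with two pressure laws rests.
\end{abstract}

\section{Introduction}\label{s1}

The Baer--Nunziato model \cite{BN} describes two compressible fluids through their volume
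fractions $\alpha_+=\alpha$, $\alpha_-=1-\alpha$ and their own densities $\vr_\pm$. When the
fluids share the velocity $\vu$ and the viscosities, it becomes
\begin{gather}
\partial_t\alpha+\vu\cdot\nabla\alpha=\omega,\qquad
\omega=\frac{\alpha_+\alpha_-}{\nu}\big(p_+(\vr_+)-p_-(\vr_-)\big),\label{e1}\\
\partial_tR_\pm+\Div(R_\pm\vu)=0,\label{e2}\\
\partial_t(\rho\vu)+\Div(\rho\vu\otimes\vu)+\nabla P=\Div\tS(\nabla\vu)\label{e3}
\end{gather}
in $Q=I\times\Omega$, where $I=(0,T)$ and $\Omega\subset\R^3$. Here
\[
R_\pm=\alpha_\pm\vr_\pm,\quad \rho=R_++R_-,\quad
P=\alpha_+p_+(\vr_+)+\alpha_-p_-(\vr_-),\quad p_\pm(\xi)=a_\pm\xi^{\gamma_\pm},
\]
with $a_\pm>0$, and $\tS(\nabla\vu)=\mu(\nabla\vu+\nabla\vu^T)+\lambda\,\Div\vu\,\tI$ with
$\mu>0$, $\lambda+\frac23\mu\ge0$. We put $\nu=2\mu+\lambda$. The initial values
$\alpha_0$, $\vr_{\pm,0}$, $\vu_0$ are given, and
\begin{equation}\label{e4}
\vu=\vu_B\ \text{ on }\partial\Omega,\qquad
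\alpha=\alpha_B,\quad \vr_\pm=\vr_{\pm,B}\ \text{ on }\Gamma^{\rm in}=\{\vu_B\cdot\vn<0\}.
\end{equation}
The term $\omega$, with exactly the coefficient $1/\nu$, is what results from averaging a flow
in which the fluids are finely interleaved, see \cite{Se91,Hi,BH,BZ}. If $\omega$ is replaced by
$0$, we speak of the \emph{frozen system}.

Kra\v cmar, Kwon, Ne\v casov\'a and Novotn\'y \cite{KKNN} proved existence for the frozen system
with the boundary conditions \eqref{e4}. They assume that one exponent is at least $2$, that one
density dominates the other, and that $\alpha$ stays away from $0$ and $1$. They single out as
an open problem the range $\gamma_\pm>3/2$, known for a single fluid from
\cite{Li,FNP,CJN}. With no-slip conditions, the frozen system and its relatives are treated in
\cite{VWY,NP,No,Wen}, under the restriction that the leading exponent is at least $9/5$.
For \eqref{e1}--\eqref{e3} with no-slip conditions, Burtea and Zatorska \cite{BZ} obtained
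weak solutions when $\gamma_\pm\ge9/5$. Below that value only measure-valued solutions with a
concentration defect were known \cite{CPZ}. Meanwhile, the threshold for a single fluid has
been lowered to $4/3$ on the torus by Hong, Peng and Zhu \cite{HPZ}, and to $9/8$ in $\R^3$ by
Liu and Zhang \cite{LZ}.

The restrictions for mixtures have one source. The composition is controlled by the
DiPerna--Lions theory \cite{DL}, which needs the densities in $L^2(Q)$. This need is real:
below $L^2$, mass can pass through states of infinite density and be remixed there
(Remark \ref{r2}). \emph{We show that such remixing does no harm to system
\eqref{e1}--\eqref{e3}, and we construct weak solutions for all $\gamma_\pm>4/3$.}
The argument has the following steps.

\begin{enumerate}
\item In Section \ref{s3} we study oscillations of the density inside one phase. The effective
viscous flux identity says that a portion of fluid with density $\xi$ expands at the rate
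$(p(\xi)+G)/\nu$, where $G$ does not oscillate. The dissipation therefore bounds the
\emph{variance of the pressure} in each phase, so oscillations are negligible at high density.
This bound replaces square integrability, for every exponent larger than $1$
(Proposition \ref{key}). The volume fraction is allowed to oscillate. The idea is a phasewise
form of Feireisl's oscillation defect measure \cite{Fe}. A phasewise entropy comparison is
used, in the $L^2$ setting, in \cite{BZ}.
\item In Sections \ref{s4}--\ref{s6} we solve the problem for stiff pressure laws. We use the
three-level scheme of \cite{FNP} with the Robin conditions of \cite{CJN,KKNN}.
\item In Section \ref{s7} we remove the artificial pressure. To go below $3/2$ we test the
equations with the gradient of a convex function, as in Serre's compensated integrability
\cite{Se18}, and we cap its spatial Hessian in order to absorb the viscous stress. The
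resulting threshold $4/3$ is the one found for a single fluid in \cite{HPZ}.
\item In Section \ref{s8} we treat the frozen system with $\gamma_+=\gamma_-$. The pressure
is then a function of one conserved density, as in \cite{MMMNPZ}. The new point is the recovery
of $\alpha$ without $L^2$ bounds.
\end{enumerate}

Thus the question of \cite{KKNN} is answered, in a range larger than the one asked for, for the
system with relaxation and for the frozen system with equal exponents. We do \emph{not} settle
it for the frozen system with $\gamma_+\ne\gamma_-$. Nor do we treat relaxation coefficients
other than $1/\nu$.

We write $a\lesssim b$ for $a\le Cb$ with $C$ independent of the parameter being sent to its
limit. The symbol $L^pL^q$ means $L^p(I;L^q(\Omega))$, and $\sum$ is the sum over the two
phases. Subsequences are not relabeled, and integration variables are omitted.

\section{Main results}\label{s2}

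\subsection{Definition of weak solutions}

The set $\Sigma=I\times\partial\Omega$ carries the measure $|\vu_B\cdot\vn|\,{\rm d}S\,{\rm d}t$.
Its parts where $\vu_B\cdot\vn<0$ and $\vu_B\cdot\vn>0$ are $\Sigma^{\rm in}$ and
$\Sigma^{\rm out}$. Throughout, $\vv=\vu-\vu_B$. We say that
\emph{$\cT f=g$ with data $(f_0,f^\partial)$} if
\begin{equation}\label{T}
\int_Q\big(f\partial_t\varphi+f\vu\cdot\nabla\varphi+g\varphi\big)+\int_\Omega f_0\varphi(0)
=\int_0^T\!\!\int_{\partial\Omega}f^\partial\varphi\,\vu_B\cdot\vn
\end{equation}
for all $\varphi\in C^1_c([0,T)\times\overline\Omega)$. We abbreviate $p_\pm=p_\pm(\vr_\pm)$ and set
\[
H_\pm(\xi)=\frac{p_\pm(\xi)}{\gamma_\pm-1},\quad \cH=\sum\alpha_\pm H_\pm(\vr_\pm),\quad
\cD=\frac{\alpha_+\alpha_-}{\nu}(p_+-p_-)^2,\quad d_\pm=\Div\vu+\frac{p_\pm-P}{\nu}.
\]
The quantity $d_\pm$ is the expansion rate of the phase $\pm$. One checks that
\begin{equation}\label{alg}
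\alpha_\pm d_\pm=\alpha_\pm\Div\vu\pm\omega,\qquad
\sum\alpha_\pm(p_\pm-P)^2=\nu\cD,\qquad
\nu\sum\alpha_\pm d_\pm^2=\nu(\Div\vu)^2+\cD .
\end{equation}
Let $\mathfrak B$ be the class of $b\in C^1[0,\infty)$ such that $b'$ has compact support.

\begin{df}\label{d1}
A quadruple $(\alpha,\vr_+,\vr_-,\vu)$ is a \emph{weak solution} of \eqref{e1}--\eqref{e4} if:
\begin{enumerate}
\item $0\le\alpha\le1$, $\vr_\pm\ge0$, $\vr_\pm=0$ where $\alpha_\pm=0$, and
\[
\vv\in L^2(I;W^{1,2}_0(\Omega)),\qquad \rho|\vu|^2,\ \cH\in L^\infty L^1,\qquad \cD\in L^1(Q).
\]
There are boundary values $\alpha^\partial$, $\vr_\pm^\partial$, equal to $\alpha_B$, $\vr_{\pm,B}$
on $\Sigma^{\rm in}$, with $\cH^\partial\in L^1(\Sigma)$.
\item $\cT R_\pm=0$ and $\cT\alpha_\pm=\alpha_\pm d_\pm$, with the corresponding data.
\item For all $\boldsymbol\varphi\in C^1_c([0,T)\times\Omega;\R^3)$,
\begin{equation}\label{mom}
\int_Q\Big(\rho\vu\cdot\partial_t\boldsymbol\varphi+
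\big(\rho\vu\otimes\vu+P\tI-\tS(\nabla\vu)\big):\nabla\boldsymbol\varphi\Big)
+\int_\Omega\rho_0\vu_0\cdot\boldsymbol\varphi(0)=0 .
\end{equation}
\end{enumerate}
It is \emph{renormalized} if, with the corresponding data,
\begin{equation}\label{ren}
\cT\big(\alpha_\pm b(\vr_\pm)\big)=\big(b(\vr_\pm)-\vr_\pm b'(\vr_\pm)\big)\alpha_\pm d_\pm
\qquad\text{for all }b\in\mathfrak B .
\end{equation}
It satisfies the \emph{energy inequality} if for a.a.\ $\tau\in I$
\begin{multline}\label{en}
\int_\Omega\Big(\frac12\rho|\vv|^2+\cH\Big)(\tau)
+\int_0^\tau\!\!\int_\Omega\big(\tS(\nabla\vu):\nabla\vv+\cD\big)
+\int_0^\tau\!\!\int_{\partial\Omega}\cH^\partial\vu_B\cdot\vn\\
\le\int_\Omega\Big(\frac12\rho_0|\vv_0|^2+\cH_0\Big)
-\int_0^\tau\!\!\int_\Omega\big(P\,\Div\vu_B+\rho(\vu\cdot\nabla)\vu_B\cdot\vv\big).
\end{multline}
\end{df}

For the frozen system we use items 1--3 and \eqref{en}, with $d_\pm$ replaced by $\Div\vu$ and
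$\cD$ by $0$.

\subsection{Assumptions}

\begin{enumerate}
\item \emph{Domain.} $\Omega$ is a bounded Lipschitz domain and $\vu_B\in C^1_c(\R^3;\R^3)$. Moreover,
\begin{equation}\label{G}
\begin{array}{c}
\text{a.e.\ point of $\partial\Omega$ at which $\vu_B\cdot\vn\neq0$ has a neighborhood}\\
\text{in which $\vu_B\cdot\vn$ does not change sign.}
\end{array}
\end{equation}
This holds for every $\vu_B$ if $\partial\Omega$ is $C^1$ outside a closed set of zero area.
\item \emph{Data.} All data are measurable, with $\vr_\pm=0$ where $\alpha_\pm=0$, and
\begin{equation}\label{data}
\alpha_0,\alpha_B\in[0,1],\quad \vr_{\pm,0}\ge0,\quad 0\le\vr_{\pm,B}\in L^\infty(\Gamma^{\rm in}),\quad
\rho_0|\vu_0|^2+\cH_0\in L^1(\Omega).
\end{equation}
\end{enumerate}

\subsection{Main results}

Put $\gamma=\min\{\gamma_+,\gamma_-\}$.

\begin{thm}\label{t1}
Assume \eqref{G}, \eqref{data} and $\gamma>4/3$. For every $T>0$, problem
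\eqref{e1}--\eqref{e4} has a renormalized weak solution. It satisfies the energy inequality in
each of the following cases:
\begin{enumerate}
\item[\rm(i)] $\gamma>3/2$;
\item[\rm(ii)] $\partial\Omega\in C^2$ and $\gamma>47/34$, in particular $\gamma\ge7/5$;
\item[\rm(iii)] $\nabla\vu_B+\nabla\vu_B^T\ge0$ on $\partial\Omega$, in particular $\vu_B=0$.
\end{enumerate}
\end{thm}

\begin{thm}\label{t2}
Assume \eqref{G}, \eqref{data} and $\gamma_+=\gamma_->4/3$, and let $\alpha_0,\alpha_B\in[a,1-a]$
for some $a>0$. For every $T>0$, the frozen system has a weak solution, with $\alpha$ in a
compact subinterval of $(0,1)$. It satisfies the energy inequality in cases {\rm(i)--(iii)}.
\end{thm}

\begin{rmk}
Conditions {\rm(i)--(iii)} serve only to deal with a possible concentration of energy on
$\partial\Omega$ in the last integral of \eqref{en}.
\end{rmk}

\begin{rmk}\label{r2}
The almost uniqueness and almost compactness of the ratio of two densities, which drive
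\cite{VWY,KKNN}, are false below $L^2$. In the unit ball put ${\bf e}=x/|x|$ and
\[
\vu=|x|^{-c}\,Y({\bf e})\,{\bf e},\qquad \rho=|x|^{c-2},\qquad 0<c<1/2,
\]
where $Y\not\equiv0$ is smooth with zero mean on the sphere. Then $\vu\in W^{1,2}$ and
$\Div(\rho\vu)=0$. Any given $q<2$ satisfies $\rho\in L^q$ if $c$ is close to $1/2$. Let
$\zeta({\bf e})$ be supported in $\{Y>0\}$, with $|\zeta|\le1$ and $\int\zeta Y=0$, and put
\[
s=1+\zeta({\bf e})\,1_{\{|x|^{1+c}<(1+c)Y({\bf e})t\}} .
\]
Then $s$ is constant along trajectories, and the net flux of $\rho s$ out of the origin
vanishes. So $\rho s$ solves the continuity equation with the same initial and inflow data as
$\rho$, although $\zeta$ may oscillate arbitrarily.
\end{rmk}

\section{Transport equations with non homogeneous boundary data}\label{s3}

We shall often use the following fact. Let $f_j$ be bounded in $L^\infty L^r$ with $r>6/5$, and
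let $\partial_tf_j$ be bounded in $L^2$ with values in a negative Sobolev space. Then $f_j\to f$ in
$C_{\rm weak}(\overline I;L^r)$, hence in $L^2(I;(W^{1,2})^*)$. Therefore
\begin{equation}\label{prod}
f_j\vu_j\rightharpoonup f\vu\quad\text{whenever}\quad\vu_j\rightharpoonup\vu\text{ in }L^2(I;W^{1,2}).
\end{equation}

\subsection{Renormalization}

In this subsection $\vv\in L^2(I;W^{1,2}_0)$. The first lemma is in the spirit of \cite{DL,Bo}.

\begin{lem}\label{L1}
Let $f\in L^4(Q;\R^N)$ take values in a closed convex set $\mathcal C$. Let $\cT f=g\in L^{4/3}(Q)$
with integrable data $(f_0,f^\partial)$. If $B\in C^1(\mathcal C)$ and $\nabla B$ are bounded, then
\[
\cT B(f)=\nabla B(f)\cdot g+\big(B(f)-f\cdot\nabla B(f)\big)\Div\vu
\quad\text{with data }(B(f_0),B(f^\partial)).
\]
\end{lem}

\begin{proof}
By a partition of unity we may work in a small ball $U$. Since $\Omega$ is Lipschitz, there is a
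smooth kernel $J$ with integral one such that $x+\eta\,{\rm supp}\,J\subset\Omega$ for
$x\in U\cap\overline\Omega$ and small $\eta>0$. Put $f_\eta(t,x)=\int f(t,x+\eta z)J(z)\,{\rm d}z$.
By the Friedrichs lemma,
\begin{equation}\label{fr}
\partial_tf_\eta+\Div(f_\eta\vu)=g^\eta\ \text{ a.e.},\qquad
g^\eta\to g\ \text{ in }L^{4/3}(I\times(U\cap\Omega)),
\end{equation}
and $f_\eta(0)=(f_0)_\eta$. The chain rule gives the assertion for $f_\eta$, with its classical
trace on $\partial\Omega$. It remains to show that these traces converge to $f^\partial$ in
measure on $\Sigma$.

Let $V\subset U$ be an open set in which $\vu_B\cdot\vn$ has one sign. The difference
$w=f_\eta-f_{\eta'}$ satisfies
\[
\partial_t|w|^2+\Div(|w|^2\vu)=-|w|^2\Div\vu+2w\cdot(g^\eta-g^{\eta'}).
\]
Test this with $0\le\varphi\in C^1_c(I\times V)$. All volume integrals tend to zero, because
$w\to0$ in $L^4$. Hence the traces converge in $L^2_{\rm loc}(\Sigma\cap(I\times V))$. Comparing the
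limit of \eqref{fr} with \eqref{T} identifies their limit as $f^\partial$. By \eqref{G}, such
sets $V$ cover almost all of $\Sigma\cap(I\times U)$.
\end{proof}

\begin{cor}\label{C1}
Let $0\le\alpha\le1$ and $0\le R\in L^4(Q)$ satisfy $\cT\alpha=h$ and $\cT R=g$, with $h,g\in L^2(Q)$.
Suppose that $R=h=g=0$ where $\alpha=0$, and put $\vr=R/\alpha$. Then for $b\in\mathfrak B$, with the
corresponding data,
\[
\cT\big(\alpha b(\vr)\big)=\big(b(\vr)-\vr b'(\vr)\big)h+b'(\vr)g .
\]
\end{cor}

\begin{proof}
Apply Lemma \ref{L1} to $f=(\alpha,R)$ and $B=(\alpha+\eta)\,b(R/(\alpha+\eta))$. Here $\nabla B$ is
bounded uniformly in $\eta$ and $|B-f\cdot\nabla B|\lesssim\eta$. Let $\eta\to0$.
\end{proof}

\subsection{Oscillations inside one phase}\label{s32}

We fix a phase and drop the index $\pm$. In this subsection $\gamma>1$ is arbitrary. Consider
sequences $\alpha_j\in[0,1]$, $\vr_j\ge0$, $d_j$, $\vu_j$ whose initial and inflow data converge a.e.,
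and such that
\begin{equation}\label{S}
\|\alpha_j\vr_j^\gamma\|_{L^\infty L^1}+\|(\alpha_j\vr_j^\gamma)^\partial\|_{L^1(\Sigma)}
+\|\alpha_jd_j^2\|_{L^1(Q)}+\|\vv_j\|_{L^2(I;W^{1,2}_0)}\lesssim1 .
\end{equation}
After extraction there are measures $\sigma_{t,x}\ge0$ on $[0,\infty)$, for $(t,x)$ in $Q$ and in
$\Sigma$, such that
\[
\alpha_jb(\vr_j)\rightharpoonup\av{b}:=\int b(\xi)\,{\rm d}\sigma_{t,x}(\xi)
\]
for continuous $b$ of at most linear growth. Put $\alpha=\av1$, $R=\av\xi$ and $\vr=R/\alpha$, with
$\vr=0$ where $\alpha=0$. By the Cauchy--Schwarz inequality,
$|\lim\int_Q\alpha_jb(t,x,\vr_j)d_j|\lesssim(\int_Q\av{b^2})^{1/2}$ for bounded continuous $b$.
The Riesz theorem then gives a function $D(t,x,\xi)$ with
\begin{equation}\label{D}
\av{D^2}\in L^1(Q),\qquad \alpha_jb(\vr_j)d_j\rightharpoonup\av{bD}\quad\text{for bounded continuous }b .
\end{equation}

Let $T_k(\xi)=\min\{\xi,k\}$. Let $b_k(\xi)=\xi\log(\xi/k)-\xi$ for $\xi\le k$ and $b_k(\xi)=-k$ for
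$\xi\ge k$. Then $b_k$ is bounded and convex, $b_k''=1_{\{\xi<k\}}/\xi$, and $\xi b_k'-b_k=T_k$. We
consider the inequality
\begin{multline}\label{ent}
\int_\Omega\alpha_jb_k(\vr_j)(\tau)+\int_0^\tau\!\!\int_{\partial\Omega}(\alpha_jb_k(\vr_j))^\partial\,\vu_B\cdot\vn\\
+\int_0^\tau\!\!\int_\Omega\alpha_jT_k(\vr_j)d_j\le\int_\Omega\alpha_{0,j}b_k(\vr_{0,j})
\quad\text{for a.a.\ }\tau .
\end{multline}
Renormalized solutions satisfy it with equality: use $b_k(\cdot+\eta)\in\mathfrak B$ in \eqref{ren} and
let $\eta\to0$.

\begin{prop}\label{clo}
Suppose that \eqref{ent} holds for all $j$ and $k$, and that
\begin{enumerate}
\item[\rm(a)] $\cT(\alpha b(\vr))=(b(\vr)-\vr b'(\vr))\av D$ for all $b\in\mathfrak B$, with the limit data;
\item[\rm(b)] $\av{|\xi-\vr|^2}\in L^1(Q)$ and $\av{(\xi-\vr)D}\ge0$ a.e.
\end{enumerate}
Then $\sigma=\alpha\delta_\vr$ a.e.\ in $Q$ and on $\Sigma$.
\end{prop}

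\begin{proof}
Let $\Phi_k=\av{b_k}-\alpha b_k(\vr)$. By Jensen's inequality $0\le\Phi_k\le\Phi_{k+1}$, and $\Phi_k=0$ on
$\Sigma^{\rm in}$. Pass to the limit in \eqref{ent} and subtract the equality that (a) gives for $b_k$:
\[
\int_\Omega\Phi_k(\tau)+\int_0^\tau\!\!\int_{\partial\Omega}\Phi_k\,|\vu_B\cdot\vn|
\le-\int_0^\tau\!\!\int_\Omega\av{(T_k(\xi)-T_k(\vr))D}.
\]
By (b) and dominated convergence, the right side tends to
$-\int_0^\tau\!\int_\Omega\av{(\xi-\vr)D}\le0$ as $k\to\infty$. So $\Phi_k=0$ for every $k$. Since $b_k$ is
strictly convex on $[0,k]$, the measure $\sigma$ is concentrated at $\vr$.
\end{proof}

The next proposition is the step that dispenses with $L^2$ bounds.

\begin{prop}\label{key}
Suppose that each $(\alpha_j,\vr_j,d_j,\vu_j)$ satisfies \eqref{ren}. Suppose also that for some
measurable $G(t,x)$
\begin{equation}\label{DG}
\nu D(t,x,\xi)=p(\xi)+G(t,x)\quad\sigma\text{-a.e.},\qquad p(\xi)=a\xi^\gamma,\quad a>0,\quad\gamma>1 .
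\end{equation}
Then {\rm(a)} and {\rm(b)} hold. In particular $\sigma=\alpha\delta_\vr$.
\end{prop}

\begin{proof}
The function $G$ cancels from differences. So, on $\{\alpha>0\}$,
\begin{equation}\label{var}
V:=\frac1\alpha\iint|p(\xi)-p(\eta)|^2\,{\rm d}\sigma(\xi)\,{\rm d}\sigma(\eta)\le2\nu^2\av{D^2}\in L^1(Q).
\end{equation}
Since $|\xi-\eta|^\gamma\le|\xi^\gamma-\eta^\gamma|$, we get $\av{|\xi-\vr|^2}\lesssim1+V$. Moreover
$\nu\av{(\xi-\vr)D}=\av{(\xi-\vr)(p(\xi)-p(\vr))}\ge0$. This is (b).

For (a), fix a concave $\theta\in C^1[0,\infty)$ with $\theta(\xi)=\xi$ on $[0,1]$ and $\theta$ constant on
$[2,\infty)$. Put $\theta_m(\xi)=m\theta(\xi/m)$. By \eqref{ren}, \eqref{prod} and \eqref{D},
\[
\cT\alpha=\av D,\qquad \cT\av{\theta_m}=g_m:=\av{(\theta_m-\xi\theta_m')D}.
\]
The functions $\alpha$ and $\av{\theta_m}$ are bounded, so Corollary \ref{C1} applies. With
$\vr^m=\av{\theta_m}/\alpha$ it gives
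\begin{equation}\label{renm}
\cT\big(\alpha b(\vr^m)\big)=\big(b(\vr^m)-\vr^mb'(\vr^m)\big)\av D+b'(\vr^m)g_m .
\end{equation}
Let ${\rm supp}\,b'\subset[0,M]$ and $m>2M$. Where $\vr^m\le M$, Chebyshev's inequality gives
$\sigma([0,2M])\ge\alpha/2$. At such points
\[
\big(p(m)-p(2M)\big)^2\,\sigma((m,\infty))\le2V .
\]
Since $0\le\theta_m-\xi\theta_m'\le2m\,1_{\{\xi>m\}}$, the Cauchy--Schwarz inequality and \eqref{var} yield
\[
\int_Q|b'(\vr^m)g_m|\lesssim\frac{m}{p(m)-p(2M)}\int_Q\av{D^2}\longrightarrow0\qquad(m\to\infty).
\]
Finally $\vr^m\to\vr$ a.e.\ in $Q$, on $\Sigma$ and at $t=0$. So \eqref{renm} tends to (a).
\end{proof}

\section{Approximations}\label{s4}

Fix $\beta\ge\max\{6,\gamma_+,\gamma_-\}$. For $0<\delta<1/4$ we replace $p_\pm$ and $H_\pm$ by
\[
p_\pm^\delta(\xi)=p_\pm(\xi)+\delta\xi^\beta,\qquad H_\pm^\delta(\xi)=H_\pm(\xi)+\delta\xi^\beta/(\beta-1).
\]
For the approximate solutions, $P$, $\omega$, $d_\pm$, $\cD$ and $\cH$ are formed with these laws.

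With $k_\delta=\delta^{-1/(2\beta)}$, we replace the initial and inflow values of $\alpha$ and $\vr_\pm$ by
$\delta+(1-2\delta)\alpha$ and $\min\{\vr_\pm,k_\delta\}+\delta$. We replace $\vv_0$ by
$\vv_01_{\{|\vv_0|\le k_\delta\}}$. Since $\delta k_\delta^\beta\to0$, the initial masses, momentum and energy,
and the inflow energy, converge in $L^1$ to the original ones as $\delta\to0$.

One of the two phases has $\alpha_\pm\ge1/2$, and hence $\vr_\pm\le2R_\pm$. So \eqref{alg} gives
\begin{equation}\label{pt}
P\le\sum p^\delta_\pm(2R_\pm)+\sqrt{2\nu\cD},\qquad
\alpha_\pm p^\delta_\pm(\vr_\pm)\le\alpha_\pm P+\sqrt{\alpha_\pm\nu\cD},\qquad
p^\delta_\pm(R_\pm)\le P .
\end{equation}
About $\rho$ we shall use only that it solves the same linear equation as $R_\pm$ and that it is
comparable with $R_++R_-$. This will be needed in Section \ref{s8}.

\subsection{The scheme}

For $0<\ep<1$, write $\cT_\ep f=g$ if $f\in L^2(I;W^{1,2})$ satisfies \eqref{T} with the additional term
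$-\ep\int_Q\nabla f\cdot\nabla\varphi$ on the left. Here $f^\partial$ is the given value $f_B$ on
$\Sigma^{\rm in}$ and the trace of $f$ on $\Sigma^{\rm out}$. This is a parabolic equation with a Robin
condition. For bounded $\vu$ and $\Div\vu$ it is uniquely solvable and obeys the comparison principle.

Let $X_n\subset C_c^\infty(\Omega;\R^3)$ be increasing finite-dimensional spaces whose union is dense in
$C^1_c(\Omega;\R^3)$. At level I we look for $\vv\in C(\overline I;X_n)$, $\alpha$ and $R_\pm$ such that
\begin{gather}
\cT_\ep R_\pm=0,\qquad \cT_\ep\alpha_\pm=\alpha_\pm d_\pm,\label{a1}\\
\Big[\int_\Omega\rho\vu\cdot\vw\Big]_0^\tau=\int_0^\tau\!\!\int_\Omega
\big(\vu\otimes(\rho\vu-\ep\nabla\rho)+P\tI-\tS(\nabla\vu)\big):\nabla\vw,\qquad\vw\in X_n .\label{a2}
\end{gather}
The initial value $\vv(0)$ is the projection of $\vv_0$ onto $X_n$ in $L^2(\rho_0\,{\rm d}x)$.

\subsection{Existence of approximations at level I}

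\begin{prop}\label{PI}
Problem \eqref{a1}--\eqref{a2} has a solution. Each phase satisfies \eqref{ent}, and \eqref{en} holds with
an additional term $C_\delta\sqrt\ep$ on the right. Uniformly in $n$ and $\ep$,
\begin{multline}\label{b1}
\sup_t\int_\Omega(\rho|\vv|^2+\cH)+\|\cH^\partial\|_{L^1(\Sigma)}+\int_Q(|\nabla\vv|^2+\cD)\\
+\ep\int_Q\big(|\nabla\alpha|^2+|\nabla\rho|^2+|\nabla R_\pm|^2+|\nabla R_\pm^{\beta/4}|^2\big)\le C_\delta .
\end{multline}
\end{prop}

\begin{proof}
Let $\vv\in C(\overline I;X_n)$ be given. By comparison, $R_\pm$ lie between positive constants that depend
only on the data and on $\|\Div\vu\|_{L^1L^\infty}$. Consequently $\omega>0$ for $\alpha$ near $0$ and
$\omega<0$ for $\alpha$ near $1$. So the semilinear equation for $\alpha$ has an invariant interval compactly
contained in $(0,1)$. On this interval $\omega$ is Lipschitz in $\alpha$, and there is a unique solution.

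The matrix of $\int_\Omega\rho\,\vw\cdot\vw'$ on $X_n$ is positive definite and of class $W^{1,2}$ in time.
Insert the given velocity on the right of \eqref{a2} and solve for the one on the left. On a short time
interval this defines a continuous compact self-map of a ball, and Schauder's theorem gives a solution.
Estimate \eqref{b1} bounds $\|\Div\vu\|_{L^1L^\infty}$ for fixed $n$, so the solution continues to $T$.
It remains to prove the inequalities.

Let $b$ be convex and $f=(\alpha_\pm,R_\pm)$. The function $B(f)=\alpha_\pm b(\vr_\pm)$ is convex and
$1$-homogeneous. Hence $\nabla^2B(f)f=0$ and $\nabla B(f)\cdot f_B\le B(f_B)$. Testing \eqref{a1} with
$\nabla B(f)$ gives
\begin{equation}\label{cv}
\frac{\rm d}{{\rm d}t}\int_\Omega\alpha_\pm b(\vr_\pm)+\int_{\partial\Omega}(\alpha_\pm b(\vr_\pm))^\partial\vu_B\cdot\vn
+\int_\Omega\big(\vr_\pm b'(\vr_\pm)-b(\vr_\pm)\big)\alpha_\pm d_\pm\le0 .
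\end{equation}
The choice $b=b_k$ gives \eqref{ent}. Next take $b=H_\pm^\delta$, sum over the phases, and use
$\sum\alpha_\pm p_\pm d_\pm=P\,\Div\vu+\cD$. Adding the differentiated form of \eqref{a2} with $\vw=\vv$, we
obtain \eqref{en} with the extra term $\ep\int_0^\tau\!\int_\Omega(\nabla\rho\cdot\nabla)\vu_B\cdot\vv$ on the right.

For $f=\rho$ or $f=R_\pm$, and $m=2$ or $m=\beta/2$, testing with $f^{m-1}$ gives
\[
\ep\int_0^\tau\!\!\int_\Omega|\nabla f^{m/2}|^2\le C_\delta+C\int_0^\tau\!\!\int_\Omega f^m|\Div\vu| ,
\qquad f^{2m}\le C_\delta(1+\cH).
\]
Similarly $\ep\int_Q|\nabla\alpha|^2\lesssim1+\int_Q|\alpha d_+|$. Now \eqref{b1} follows from the inequalities of
Young, Poincar\'e and Gronwall. By \eqref{b1}, the extra term is at most $C_\delta\sqrt\ep$.
\end{proof}

\section{Limit from level I to level II ($n\to\infty$)}\label{s5}

\subsection{Limit in the equations}

Fix $\ep$ and $\delta$. By \eqref{b1} and the Aubin--Lions lemma, $\alpha_n$, $R_{\pm,n}$ and $\rho_n$ converge
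a.e., strongly in $L^2(Q)$ and weakly in $L^2(I;W^{1,2})$. The functions $R_{\pm,n}^{\beta/4}$ are bounded in
$L^\infty L^4\cap L^2(I;W^{1,2})\subset L^{14/3}(Q)$. With \eqref{pt} this gives
\begin{equation}\label{b2}
\|\rho_n\|_{L^{7\beta/6}(Q)}+\|P_n\|_{L^{7/6}(Q)}\le C_{\ep,\delta}.
\end{equation}
The product $\alpha_{\pm,n}p^\delta_\pm(\vr_{\pm,n})$ converges a.e.\ on $\{\alpha_\pm>0\}$. By \eqref{pt}, it tends
to $0$ in $L^1$ on $\{\alpha_\pm=0\}$. So $P_n\to P$ and $\omega_n\to\omega$ in $L^1(Q)$. Since
$\sqrt{\alpha_{\pm,n}}\,d_{\pm,n}$ is bounded in $L^2$, it follows that
$\alpha_{\pm,n}b(\vr_{\pm,n})d_{\pm,n}\rightharpoonup\alpha_\pm b(\vr_\pm)d_\pm$ for bounded continuous $b$. Thus
\eqref{a1} passes to the limit. So does \eqref{ent}, by convexity of its boundary term.

By \eqref{prod} and \eqref{a2}, $\rho_n\vu_n\to\rho\vu$ in $C_{\rm weak}(\overline I;L^{2\beta/(\beta+1)})$, and so
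$\rho_n\vu_n\otimes\vu_n\rightharpoonup\rho\vu\otimes\vu$ in $L^1(Q)$. The term
$\vu_n\otimes\nabla\rho_n=\nabla(\rho_n\vu_n)-\rho_n\nabla\vu_n$ converges in the sense of distributions.
Hence \eqref{mom} holds with the additional stress $-\ep\vu\otimes\nabla\rho$.

\subsection{Limit in the energy inequality}

The following lemma serves at all three levels.

\begin{lem}\label{LE}
Consider a sequence of bounded energy and dissipation that satisfies \eqref{en}, possibly with the stiff
laws and with an additional constant. Suppose that $\alpha_\pm$, $R_\pm$, their boundary values, $\rho$,
$\rho\vv$ and $\alpha_\pm d_\pm$ converge weakly in $L^1$ to the corresponding quantities of the limit.
Suppose that $\mathbb T_j=\rho_j\vv_j\otimes\vv_j+P_j\tI$ does so in $L^1_{\rm loc}(Q)$. Then \eqref{en} passes
to the limit if {\rm(iii)} holds, or if
\begin{equation}\label{nb}
\lim_{h\to0}\ \sup_j\int_0^T\!\!\int_{\{{\rm dist}(x,\partial\Omega)<h\}}|\mathbb T_j|=0 .
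\end{equation}
At levels II and III, \eqref{nb} holds whenever $\rho_j$ is bounded in $L^q(Q)$ for some $q>3/2$.
\end{lem}

\begin{proof}
By \eqref{alg}, the dissipation equals
$\int(\mu|{\rm curl}\,\vv|^2+\nu\sum(\alpha_\pm d_\pm)^2/\alpha_\pm)$ plus a term affine in $\nabla\vv$. So all
terms on the left of \eqref{en}, apart from the prescribed inflow term, are convex lower semicontinuous
functionals of weakly convergent quantities. When $\delta\to0$ we also use $H^\delta_\pm\ge H_\pm$. The only
nonlinear term on the right is $-\int\mathbb T_j:\nabla\vu_B$. It converges under \eqref{nb}. Under (iii) it is
upper semicontinuous, because $\mathbb T_j\ge0$ is bounded in $L^\infty L^1$ and $\nabla\vu_B$ is continuous.
Integrating against nonnegative functions of $\tau$ gives \eqref{en} for the limit.

If $\rho_j$ is bounded in $L^q(Q)$, then $\rho_j|\vu_j|^2$ is bounded in $L^{1+\kappa}(Q)$ for some $\kappa>0$, by
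Lemma \ref{LF}(1). Take $\zeta\in C_c^\infty(\Omega)$ with $0\le\zeta\le1$. Test the momentum equation with the
Bogovskii solution of $\Div\vw=\zeta-|\Omega|^{-1}\int\zeta$. For large $r$ we get
$\int_QP_j(1-\zeta)\lesssim\|1-\zeta\|_{L^r(\Omega)}$, and \eqref{nb} follows.
\end{proof}

For $n\to\infty$, condition \eqref{nb} holds because $\mathbb T_n$ converges weakly in $L^1(Q)$. So the level II
solutions satisfy all the inequalities of Proposition \ref{PI}, and also \eqref{b2}.

\section{Limit from level II to level III ($\ep\to0$)}\label{s6}

Fix $\delta$ and let $\ep=\ep_j\to0$. We use the notation of Section \ref{s32} for each phase. By \eqref{b1},
$\ep\nabla\alpha$, $\ep\nabla R_\pm$ and $\ep\nabla\rho$ tend to zero in $L^2(Q)$, and
$\ep\vu\otimes\nabla\rho\to0$ in $L^1L^{3/2}$. Moreover $\rho\vu$ is bounded in $L^2(Q)$. By \eqref{prod}, the limits
satisfy $\cT R_\pm=0$ and $\cT\alpha_\pm=\av{D}_\pm$.

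\subsection{Pressure estimate}

Apply Lemma \ref{LF}(2) with $r=q=\beta$ and $f_j=\rho_j$. The product $P_j\rho_j$ is admissible by
\eqref{b2}, since $\beta\ge6$. We find that $P_j\rho_j$ is bounded in $L^1_{\rm loc}(Q)$. By \eqref{pt}, $\rho_j$
is bounded in $L^{\beta+1}_{\rm loc}$ and $P_j$ in $L_{\rm loc}^{1+1/\beta}$. Let $\overline P$ be the weak limit of
$P_j$, and put $G=\nu\,\Div\vu-\overline P$.

For either phase, the functions $\alpha_j1_{\{\vr_j>M\}}$ lie in $[0,1]$ and are $O(M^{-\gamma})$ in $L^1$. So the
second inequality in \eqref{pt} and the local equi-integrability of $P_j$ give
\begin{equation}\label{tail}
\lim_{M\to\infty}\ \sup_j\int_{Q'}\alpha_jp^\delta(\vr_j)1_{\{\vr_j>M\}}=0\qquad\text{for all }Q'\Subset Q .
\end{equation}
In particular $\overline P=\sum\av{p^\delta_\pm}_\pm$.

\subsection{Effective viscous flux and identification of the limit}

Fix a phase. By the definition of $d_j$,
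\begin{equation}\label{id}
\nu\,\alpha_jb(\vr_j)d_j=\alpha_jb(\vr_j)\,(\nu\,\Div\vu_j-P_j)+\alpha_jb(\vr_j)p^\delta(\vr_j).
\end{equation}
We use this with $b=1$ and $b=\xi$, and apply Lemma \ref{LF}(3) to $f_j=\alpha_j$ and $f_j=R_j$. The limit
\eqref{D} extends to $b=\xi$ because $\alpha_j\vr_j^\beta$ is bounded in $L^1$. The last term in \eqref{id} is
nonnegative. We obtain
\[
\nu\av D=\alpha G+\av{p^\delta},\qquad \nu\av{\xi D}\ge RG+\av{\xi p^\delta}.
\]
Hence $\nu\av{(\xi-\vr)D}\ge\av{(\xi-\vr)p^\delta}\ge0$. Also $\av{\xi^2}\in L^1(Q)$, so hypothesis (b) of
Proposition \ref{clo} holds. Hypothesis (a) is Corollary \ref{C1}, since $R\in L^\infty L^\beta$.

Therefore $\sigma=\alpha\delta_\vr$ for both phases. Consequently $\overline P=P$ and $\av D_\pm=\alpha_\pm d_\pm$, and
(a) becomes \eqref{ren}. The convective term converges by Lemma \ref{LF}(1), and Lemma \ref{LE} applies with
$q=\beta$. We have proved the following.

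\begin{prop}\label{PIII}
For each $\delta$, problem \eqref{e1}--\eqref{e4} with the laws $p^\delta_\pm$ and the modified data has a
renormalized weak solution that satisfies the energy inequality.
\end{prop}

\section{Limit from level III to the Baer--Nunziato system ($\delta\to0$)}\label{s7}

By \eqref{en} and Gronwall's lemma, the energy, the dissipation and the outflow energy are bounded uniformly
in $\delta$. So \eqref{S} holds for each phase. Moreover
\begin{equation}\label{rP}
\rho^\gamma\lesssim1+P,\qquad\|P\|_{L^\infty L^1}\lesssim1 .
\end{equation}

\subsection{The pressure at high density}

Write $\vm=\rho\vu$ and $\tS=\tS(\nabla\vu)$.

\begin{prop}\label{PP}
Let $\chi$ be Lipschitz with compact support in $Q$, with $0\le\chi\le1$ and
$\|\nabla_x\chi\|_{L^1(Q)}\le C_0$. Let $M,N>0$ satisfy
\[
\int_Q|\rho\,\partial_t\chi+\vm\cdot\nabla\chi|\le M,\qquad
\int_Q\big|\vm\,\partial_t\chi+(\rho\vu\otimes\vu+P\tI-\tS)\nabla\chi\big|\le N .
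\]
Then for all $K>0$, with a constant depending only on $C_0$ and $\|\tS\|_{L^2(Q)}$,
\begin{equation}\label{X}
X:=\int_{\{\chi=1,\ \rho>K\}}P\ \lesssim\ N\Big(\frac MK\Big)^{1/3}+\Big(\frac MK\Big)^{1/6}.
\end{equation}
\end{prop}

\begin{proof}
Assume $X>0$. Put $E=\{\chi=1,\ \rho>K\}$, $\kappa=(K/M)^{1/3}$, $B=N+\kappa^{1/2}$ and $L=B/M$. Let $\phi$ be the
convex function given by Lemma \ref{LC} for $f=P1_E/X$. The $4\times4$ matrix
\[
\mathbb A=\begin{pmatrix}\rho&\vm^T\\ \vm&\rho\vu\otimes\vu+P\tI\end{pmatrix}
\]
is nonnegative, and $\det\mathbb A=\rho P^3$. Let $\phi^\eta$ be a mollification of $\phi$. Test the continuity
equation for $\rho$ with $\chi\partial_t\phi^\eta$ and the momentum equation with $\chi\nabla_x\phi^\eta$, and add:
\[
\int_Q\chi\,\mathbb A:\nabla^2_{t,x}\phi^\eta\le LM+N+\int_Q\chi|\tS|\,\Delta_x\phi^\eta .
\]
We have $0\le\Delta_x\phi^\eta\le3\kappa$ and $\int_Q\chi\Delta_x\phi^\eta\le C_0$. So the last integral is
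$\lesssim\kappa^{1/2}$. By Fatou's lemma, $\int_E\mathbb A:\nabla^2_{t,x}\phi\lesssim B$.

At a.e.\ point of $E$, Lemma \ref{LC} leaves two possibilities. In the first,
$\mathbb A:\nabla^2_{t,x}\phi\ge P\Delta_x\phi\ge\kappa P$. In the second, by the inequality of arithmetic and
geometric means,
\[
\mathbb A:\nabla^2_{t,x}\phi\ge4\big(\det\mathbb A\,\det\nabla^2_{t,x}\phi\big)^{1/4}\ge4P\,(KL/X)^{1/4}.
\]
Thus $X\min\{\kappa,(KL/X)^{1/4}\}\lesssim B$. As $KL=\kappa^3B$, both alternatives give $X\lesssim B/\kappa$.
This is \eqref{X}.
\end{proof}

With a fixed $\chi$ we obtain $\int_{Q'}P1_{\{\rho>K\}}\lesssim K^{-1/6}$ for $Q'\Subset Q$ and $K\ge1$. By
\eqref{rP}, $\rho_\delta$ is bounded in $L^q_{\rm loc}(Q)$ for every $q<\gamma+1/6$. \emph{Since $\gamma>4/3$, we may
take $q>3/2$.} By the first inequality in \eqref{pt}, for measurable $A\subset Q'$,
\[
\int_AP\lesssim K^{-1/6}+C_K|A|+|A|^{1/2}.
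\]
So $P_\delta$ is locally equi-integrable, and \eqref{tail} holds again. It follows that
$\alpha_jb(\vr_j)p^{\delta_j}(\vr_j)\rightharpoonup\av{bp}$ in $L^1_{\rm loc}(Q)$ for bounded continuous $b$, and that
$\overline P=\sum\av{p_\pm}_\pm$.

\subsection{Effective viscous flux and identification of the limit}

Fix a phase and $b\in\mathfrak B$. By \eqref{ren}, the bounded functions $f_j=\alpha_jb(\vr_j)$ solve transport
equations with sources bounded in $L^2(Q)$. So Lemma \ref{LF}(3) applies with $r$ large. With
$G=\nu\,\Div\vu-\overline P$, identity \eqref{id} yields
\[
\nu\av{bD}=\av b\,G+\av{bp}\qquad\text{for all }b\in\mathfrak B .
\]
This is \eqref{DG}. By Proposition \ref{key}, $\sigma=\alpha\delta_\vr$ for both phases, in $Q$ and on $\Sigma$. Hence
$\overline P=P$ and $\av D_\pm=\alpha_\pm d_\pm$, and \eqref{ren} holds. The choice $b=1$ gives the equations for
$\alpha_\pm$.

The continuity equations pass to the limit by \eqref{prod}, and \eqref{mom} by Lemma \ref{LF}(1). Times near $0$
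contribute arbitrarily little to \eqref{mom}, because $\rho|\vu|^2$ and $P$ are bounded in $L^\infty L^1$. The bounds in
item 1 of Definition \ref{d1} follow from lower semicontinuity, as in Lemma \ref{LE}. So the limit is a
renormalized weak solution.

\subsection{Energy inequality}

Cases (i) and (iii) follow directly from Lemma \ref{LE}. In case (ii) it suffices to bound $\rho_\delta$ in $L^q(Q)$ for
some $q>3/2$.

Let $\ell={\rm dist}(\cdot,\partial\Omega)$, which is $C^2$ near $\partial\Omega$. Let $U_h=I\times\{\ell<h\}$. Test the
momentum equation with $\vw=\zeta\min\{\ell/h,1\}\nabla\ell$, where $\zeta$ is a fixed cut-off equal to $1$ near
$\partial\Omega$. This field is Lipschitz and bounded, and it vanishes on $\partial\Omega$. Its gradient is
$h^{-1}1_{\{\ell<h\}}\nabla\ell\otimes\nabla\ell+O(1)$, whose $L^2$ norm is $O(h^{-1/2})$. Together with \eqref{rP}, this gives
\[
\int_{U_h}\big(\rho+P+\rho|\vu\cdot\nabla\ell|^2\big)\lesssim h^{1/2}.
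\]
Take $\chi=\chi_1(t)\chi_2(\ell)$ with monotone transitions of width $h/2$, equal to $1$ for $\ell>h$ and
$h<t<T-h$. By the Cauchy--Schwarz inequality, Proposition \ref{PP} applies with $M=Ch^{-1/2}$ and $N=Ch^{-3/4}$.
The integral of $P$ over $\{\chi\neq1\}$ is $O(h^{1/2})$. The choice $h=K^{-4/17}$ then gives
\[
\int_QP1_{\{\rho>K\}}\lesssim K^{-2/17}.
\]
So $\rho_\delta$ is bounded in $L^q(Q)$ for $q<\gamma+2/17$. This number exceeds $3/2$ when $\gamma>47/34$.
Theorem \ref{t1} is proved.

\section{From the relaxed to the frozen system}\label{s8}

Let $\gamma_+=\gamma_-=\gamma$. In the frozen system $P=F(\alpha,R_+,R_-)$, where
\[
F(\alpha,x_+,x_-)=a_+\alpha^{1-\gamma}x_+^\gamma+a_-(1-\alpha)^{1-\gamma}x_-^\gamma .
\]
This function is jointly convex, and $\gamma$-homogeneous in $x_\pm$. Consider the compact convex set
\[
\mathcal K=\{s=(s_1,s_+,s_-):\ a\le s_1\le1-a,\ s_\pm\ge0,\ s_++s_-\ge c,\ F(s)\le1\}.
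\]
Here $c>0$ is so small that $s_++s_-\ge c$ whenever $F(s)=1$ and $a\le s_1\le1-a$.

For the initial and the inflow data put $W=P^{1/\gamma}$ and $s=(\alpha,R_+/W,R_-/W)$. Where $W=0$, choose $s_\pm$
measurably so that $F(s)=1$. Then the data of $s$ lie in $\mathcal K\cap\{F=1\}$.

\emph{Step 1: an auxiliary solution.} Run the construction of Sections \ref{s4}--\ref{s7} for two identical fluids,
with the law $\xi^\gamma$, volume fractions $1/2$, and both densities equal to $W$. By uniqueness at level I this
symmetry persists, so the pressure is $W^\gamma+\delta W^\beta$. Adjoin the three linear equations $\cT_\ep y=0$, whose
data are $s$ times the modified data of $W$. In the momentum equation use $\rho=y_++y_-$.

The cone $\{(W,y):W\ge0,\ y\in W\mathcal K\}$ is an intersection of half-spaces. By the comparison principle, $(W,y)$
stays in it. Thus $\rho$ is comparable with $W$, and the whole construction applies. In the limit we get $\cT W=0$,
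$\cT y=0$, and \eqref{mom} with the pressure $W^\gamma$. In cases (i)--(iii) we also get \eqref{en} with
$\cH=W^\gamma/(\gamma-1)$. Since the volume fractions are now constant, $\sigma=\alpha\delta_\vr$ means that
$W_\delta\to W$ in $L^1(Q)$ and in $L^1(\Sigma)$. Hence $P_\delta\to W^\gamma$ in $L^1_{\rm loc}(Q)$.

\emph{Step 2: the ratios are transported.} Fix $s^*\in\mathcal K$. At level III apply Lemma \ref{L1} to
$B(W,y)=(y+\eta s^*)/(W+\eta)$ and let $\eta\to0$. We find that $s_\delta=y_\delta/W_\delta$, defined as $s^*$ where
$W_\delta=0$, solves $\cT s_\delta=s_\delta\,\Div\vu_\delta$ with the given initial and inflow values.

Let $s\in\mathcal K$ be the weak limit of $s_\delta$, in $Q$ and on $\Sigma$. Lemma \ref{LF}(3) and the strong convergence of
$P_\delta$ give $s_\delta\Div\vu_\delta\rightharpoonup s\,\Div\vu$. So $\cT s=s\,\Div\vu$. Moreover $y=Ws$ in $Q$ and on $\Sigma$.
As $s$ is bounded, Lemma \ref{L1} yields
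\begin{equation}\label{As}
\cT A(s)=A(s)\,\Div\vu\quad\text{with data }(A(s_0),A(s^\partial))
\end{equation}
for $A\in C^1(\mathcal K)$. This identity is linear in $A$ and stable under bounded pointwise convergence. So it holds
for all bounded Borel functions $A$.

\emph{Step 3: recovery of $\alpha$.} Oscillations of $s_\delta$ may have produced $F(s)<1$. We correct this by changing the
volume fraction.
\begin{itemize}
\item If $s_+\ge s_-$, let $A(s)$ be the largest $\alpha\le s_1$ with $F(\alpha,s_+,s_-)=1$.
\item If $s_+<s_-$, let $A(s)$ be the smallest $\alpha\ge s_1$ with this property.
\end{itemize}
These numbers exist and stay away from $0$ and $1$, because $\max\{s_+,s_-\}\ge c/2$ forces $F$ to blow up at the
corresponding endpoint. The function $A$ is Borel, and $A(s)=s_1$ when $F(s)=1$.

Put $\alpha=A(s)$ and $R_\pm=y_\pm$, in $Q$ and on $\Sigma$. By \eqref{As}, $\alpha$ solves the transport equation with the
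prescribed data, and $F(\alpha,R_+,R_-)=W^\gamma$. Theorem \ref{t2} is proved.

\section{Appendix}\label{s9}

\subsection{Quoted results}

Let $\mathcal A=\nabla\Delta^{-1}$ and $\mathcal R_{ik}=\partial_i\partial_k\Delta^{-1}$ on $\R^3$.
\begin{enumerate}
\item \emph{Friedrichs lemma} \cite{DL}. If $f\in L^4$ and $\vu\in L^2(I;W^{1,2})$, and $f_\eta$ denotes convolution in $x$
with a rescaled smooth kernel, then $\Div(f_\eta\vu)-\Div(f\vu)_\eta\to0$ in $L^{4/3}_{\rm loc}$.
\item \emph{Bogovskii operator} \cite[Chapter III]{Ga}. For $g\in C_c^\infty(\Omega)$ with zero mean there is
$\vw\in C_c^\infty(\Omega;\R^3)$ with $\Div\vw=g$ and $\|\vw\|_{W^{1,r}}\lesssim\|g\|_{L^r}$, $1<r<\infty$. The operator extends
to a bounded map from $L^r$ functions of zero mean to $W^{1,r}_0$. For the datum $\zeta-|\Omega|^{-1}\int\zeta$ of
Lemma \ref{LE} we use this extension. The resulting test field is admissible, because there $P_j\in L^{1+\kappa_j}(Q)$
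for each $j$; see the remark after this list.
\item \emph{Calder\'on commutator estimate}, see \cite{CM} and \cite[Chapter 5]{Li}. If $2<r<\infty$ and $1/s=1/2+1/r$, then
$\|w\mathcal R_{ik}F-\mathcal R_{ik}(wF)\|_{W^{1,s}}\lesssim\|w\|_{W^{1,2}}\|F\|_{L^r}$.
\item \emph{Alexandrov theorem} \cite[Theorem 14.25]{Vi}. For a convex $\phi$ and a.e.\ $z$, one has
$\partial\phi(z+h)\subset\nabla\phi(z)+\nabla^2\phi(z)h+B_{o(|h|)}$. Here $\nabla^2\phi$ is the density of the absolutely
continuous part of the distributional Hessian.
\end{enumerate}

The integrability used in item 2 is \eqref{b2} at level II. At level III it can be avoided altogether, as follows.
Choose $\zeta'\in C_c^\infty(\Omega)$ with $0\le\zeta'\le1$, and a fixed $\zeta_0\in C_c^\infty(\Omega)$ with $\int\zeta_0=1$. The datum
$g=\zeta'-\zeta-\zeta_0\int(\zeta'-\zeta)$ belongs to $C_c^\infty(\Omega)$ and has zero mean. Testing with its Bogovskii field gives
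$\int_QP_j(\zeta'-\zeta)\lesssim\|\zeta'-\zeta\|_{L^r}$. Letting $\zeta'\uparrow1$ yields the bound
$\int_QP_j(1-\zeta)\lesssim\|1-\zeta\|_{L^r}$ of Lemma \ref{LE}, at both levels, with only $P_j\in L^1(Q)$.

\subsection{Effective viscous flux}

This is the argument of Lions \cite{Li}, with a bound on the density in space-time only.

\begin{lem}\label{LF}
Let $\vu_j\rightharpoonup\vu$ in $L^2(I;W^{1,2})$ and $\vm_j=\rho_j\vu_j\rightharpoonup\vm=\rho\vu$. Let $\rho_j|\vu_j|^2$ and $P_j$ be
bounded in $L^\infty L^1$, and let $\rho_j$ be bounded in $L^q_{\rm loc}(Q)$ with $q>3/2$. Suppose that
\[
\partial_t\vm_j+\Div\big(\vm_j\otimes\vu_j+P_j\tI-\tS(\nabla\vu_j)-\mathbb E_j\big)=0,\qquad
\mathbb E_j\to0\ \text{ in }L^1L^{3/2}.
\]
\begin{enumerate}
\item[\rm(1)] For some $\kappa>0$, $\rho_j|\vu_j|^2$ is bounded in $L^{1+\kappa}_{\rm loc}(Q)$. It is bounded in $L^{1+\kappa}(Q)$ if
$\rho_j$ is bounded in $L^q(Q)$. Moreover $\rho_j\vu_j\otimes\vu_j\rightharpoonup\rho\vu\otimes\vu$ in $L^1_{\rm loc}(Q)$.
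\end{enumerate}
Let further $f_j\rightharpoonup f$ be bounded in $L^\infty L^r$, where $r<\infty$ and $\frac1r+\frac1{2q}<\frac13$. Let
\[
\partial_tf_j+\Div(f_j\vu_j)=g_j+\Div{\bf e}_j,\qquad g_j\ \text{bounded in }L^2(Q).
\]
Assume that either ${\bf e}_j=0$, or ${\bf e}_j\to0$ and $\vm_j$ is bounded in $L^2(Q)$. Assume that for each $j$ the functions
$P_j$ and $f_j$ lie locally in dual Lebesgue spaces. Let $\psi\in C_c^\infty(Q)$.
\begin{enumerate}
\item[\rm(2)] The integrals $\int_Q\psi P_jf_j$ are bounded.
\item[\rm(3)] If $P_j\rightharpoonup\overline P$ in $L^1_{\rm loc}(Q)$, and $\overline P$, $f$ lie locally in dual Lebesgue spaces, then
\[
\int_Q\psi f_j(\nu\,\Div\vu_j-P_j)\to\int_Q\psi f(\nu\,\Div\vu-\overline P).
\]
\end{enumerate}
\end{lem}

\begin{proof}
All norms are local unless stated otherwise. Put $1/q_0=1/q+1/3<1$. The norm
$\|\rho_j|\vu_j|^2\|_{L^{q_0}_x}\le\|\rho_j\|_{L^q_x}\|\vu_j\|_{L^6_x}^2$ is bounded in $L_t^{q/(q+1)}$. Interpolating with the
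$L^\infty L^1$ bound, with a small weight on this norm, gives the bound in $L^{1+\kappa}$. The same argument works globally.

Next, $\vm_j=\sqrt{\rho_j}\,(\sqrt{\rho_j}\,\vu_j)$ is bounded in $L_t^{2q}L_x^{2q/(q+1)}$. Let $r$ satisfy the condition of the lemma,
and put $1/s=1/2+1/r$. This condition says precisely that $W^{1,s}$ embeds compactly into $L^{2q/(q-1)}$. By the momentum
equation and the Aubin--Lions--Simon lemma,
\begin{equation}\label{ms}
\vm_j\to\vm\quad\text{strongly in }L^2_tW_x^{-1,s'} .
\end{equation}
Since $s<2$, we may pair this with $\vu_j$, which completes the proof of (1).

Let $\zeta\in C_c^\infty(Q)$ equal $1$ on ${\rm supp}\,\psi$, and put $F_j=\zeta f_j$. Then
$\partial_tF_j+\Div(F_j\vu_j)=\tilde g_j+\Div(\zeta{\bf e}_j)$, with $\tilde g_j$ bounded in $L^2L^s$. Test the momentum equation with
$\psi\mathcal AF_j$. Omitting the index $j$, we obtain
\begin{align}
\int_Q\psi\big(PF-\tS:\mathcal RF\big)={}&-\int_Q\psi\,m_i\big(u_k\mathcal R_{ik}F-\mathcal R_{ik}(u_kF)+\mathcal A_i\tilde g\big)\notag\\
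&-\int_Q\big(\vm\,\partial_t\psi+(\vm\otimes\vu+P\tI-\tS)\nabla\psi\big)\cdot\mathcal AF+o(1).\label{test}
\end{align}
The term $o(1)$ collects the contributions of $\mathbb E_j$ and ${\bf e}_j$. All integrals converge absolutely, so the test is
justified by mollifying $F_j$ in $x$.

The bracket in the first line on the right is bounded in $L^2_tW_x^{1,s}$, by the commutator estimate. The function
$\mathcal AF_j$ is bounded because $r>3$. This proves (2).

For (3), note that $F_j\to F$ in $C_{\rm weak}(\overline I;L^r)$. So $\mathcal AF_j\to\mathcal AF$ locally uniformly, while $F_j$ and
$\mathcal RF_j$ converge strongly in $L^2_tW_x^{-1,2}$. The bracket therefore converges weakly in $L^2_tW^{1,s}_x$ to the same
expression for the limit functions, and it can be paired with \eqref{ms}. Thus the right side of \eqref{test} converges to the
right side of the same identity written for the limit equations. Finally,
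\[
\int_Q\psi\,\tS:\mathcal RF=\nu\int_Q\psi F\,\Div\vu+2\mu\int_Q\big(F\vu\cdot\nabla\psi-u_i\,\partial_k\psi\,\mathcal R_{ik}F\big),
\]
and the last integral also converges.
\end{proof}

\subsection{A convex function with capped Hessian}

The construction adapts the dual approach to Brenier's theorem \cite{Gan}. The cap on the Hessian is borrowed from the weak
transport problem of Gozlan and Juillet \cite{GJ}.

\begin{lem}\label{LC}
Let $f\ge0$ be compactly supported in $\R^4\ni(t,x)$ with $\int f=1$, and let $\kappa,L>0$. There is a convex function $\phi$ on
$\R^4$ with
\[
|\partial_t\phi|\le L,\qquad|\nabla_x\phi|\le1,\qquad0\le\nabla_x^2\phi\le\kappa\tI,
\]
such that at a.e.\ point either $\Delta_x\phi\ge\kappa$ or $\det\nabla^2_{t,x}\phi\ge Lf$.
\end{lem}

\begin{proof}
Let $Y=[-L,L]\times\overline{B_1}\subset\R^4$, so that $|Y|\ge L$. For $\psi\in C(Y)$ and $z=(t,x)$ put
\[
\Phi(z)=\max_{y\in Y}\big(z\cdot y-\psi(y)\big),\qquad
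\phi(t,x)=\min_{\tilde x}\Big(\Phi(t,\tilde x)+\frac\kappa2|x-\tilde x|^2\Big).
\]
Both functions are convex with subgradients in $Y$, and $0\le\nabla_x^2\phi\le\kappa\tI$. The minimum is attained at
$\tilde x=x-\nabla_x\phi/\kappa$. Write $\tilde z=(t,\tilde x)$.

We minimize $J(\psi)=\int f\phi+|Y|^{-1}\int_Y\psi$. Let $\mathcal O$ be a closed ball containing the $1/\kappa$-neighborhood of
${\rm supp}\,f$. Replacing $\psi$ by $\max_{z\in\mathcal O}(z\cdot y-\Phi(z))$ does not increase $\psi$ and leaves $\Phi$ unchanged on
$\mathcal O$. So it does not increase $J$, and the new $\psi$ has a fixed Lipschitz constant. Since $J$ is continuous and invariant
under adding constants, a minimizer exists by the Arzel\`a--Ascoli theorem. Fix one.

Let $S$ be the set of $z$ such that $\Phi$ is differentiable at $\tilde z$. For a.e.\ $t$, the Lipschitz map $x\mapsto\tilde x$ sends
the $t$-section of the complement of $S$ into a null set. By the area formula, $\det(\tI-\nabla_x^2\phi/\kappa)=0$ a.e.\ outside $S$.
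So $\Delta_x\phi\ge\kappa$ a.e.\ outside $S$.

Let $z\in S$. A translate of $\Phi$, plus a constant, touches $\phi$ from above at $z$. Hence $\nabla\phi(z)=\nabla\Phi(\tilde z)$, and
this is the unique maximizer in the definition of $\Phi(\tilde z)$. Replace $\psi$ by $\psi+\eta\zeta$, where $0\le\zeta\in C(Y)$ and
$\eta\downarrow0$. The new function $\phi_\eta$ satisfies $\phi_\eta\le\phi$ everywhere, and for $z\in S$
\[
\phi_\eta(z)-\phi(z)\le\Phi_\eta(\tilde z)-\Phi(\tilde z)=-\eta\,\zeta(\nabla\phi(z))+o(\eta).
\]
Minimality and Fatou's lemma give $\int_Sf\,\zeta(\nabla\phi)\le|Y|^{-1}\int_Y\zeta$. Therefore, for every closed ball $B$,
\[
\int_{B\cap S}f\le|\partial\phi(B)|/|Y| .
\]
Let $B$ shrink to a point that is a Lebesgue point of $f1_S$ and an Alexandrov point of $\phi$. We obtain
$\det\nabla^2_{t,x}\phi\ge|Y|f\ge Lf$ a.e.\ in $S$.
\end{proof}

\end{document}
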